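\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\LR}{\operatorname{LR}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sch}{\mathbf{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\begin{document}

\title[Symmetric matrices and their disjoint blocks]
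{Singular values of symmetric matrices\\ and of their disjoint blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 15A42. Secondary 05E05, 14M15, 15A18}

\begin{abstract}
We study the singular values of a square matrix and of any family of blocks that occupy distinct rows and columns and are placed symmetrically about the diagonal, mirror-image blocks having equal singular values. Whatever is possible for a complex matrix is possible for a real symmetric one, unless the blocks are square, meet every row, and include two principal blocks; for every such family the statement is false. The possibilities are given by Horn-type inequalities. For one pair of off-diagonal blocks this is a theorem of Fomin, Fulton, Li, and Poon. We also show that their theorem does not extend to a submatrix that overlaps its mirror image.
\end{abstract}

\maketitle

\section*{Introduction}

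Let $Z$ be an $n$ by $n$ matrix with singular values $\gamma_1\ge\dots\ge\gamma_n$, and let $X$ be its off-diagonal $p$ by $n-p$ block. Fomin, Fulton, Li, and Poon~\cite{FFLP} found the possible singular values of $X$ when $Z$ is real symmetric. They showed that nothing more is obtained by allowing $Z$ to be Hermitian, or complex symmetric, or any complex matrix whose two off-diagonal blocks have the same singular values. They also showed that $Z$ can be given the eigenvalues $\gamma_1,-\gamma_2,\gamma_3,\dots$.

In this paper, we determine how far these statements extend. We allow any number of blocks, of any sizes, principal or not, provided that they occupy distinct rows and columns and that the family is invariant under transposition. The answer is as follows.
\begin{itemize}
\item Real symmetric matrices achieve everything that complex matrices do, except when the blocks are all square, they meet every row, and at least two of them are principal. For every such exceptional family, even complex symmetric matrices achieve something that Hermitian ones do not.
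\item Alternating signs suffice if and only if at most one block is principal.
\end{itemize}
The method also applies to skew-symmetric matrices. Disjointness cannot be dropped: in Section~\ref{sec:overlap} we show that the Hermitian and complex symmetric problems have different answers for a single $4$ by $4$ submatrix of a $6$ by $6$ matrix.

The proof takes a real symmetric matrix that comes closest to having the required blocks. If it is not a solution, we extract from it a violated inequality that all complex matrices satisfy. The main tools are a change of signs on part of the spectrum, and a counting inequality for partitions with a nonzero Littlewood-Richardson coefficient.

\section{Singular values of disjoint blocks}

We write $[n]=\{1,\dots,n\}$, and $Z[R,R']$ for the submatrix of $Z$ with rows $R$ and columns~$R'$.

\begin{definition}
A \emph{block system} consists of disjoint nonempty sets $R_1,\dots,R_m\subset[n]$ and an involution $a\mapsto a'$ of~$[m]$. The \emph{blocks} of an $n$ by $n$ matrix $Z$ are the matrices $Z_a=Z[R_a,R_{a'}]$. A block is \emph{principal} if $a=a'$. Put $r_a=|R_a|$ and $p_a=\min(r_a,r_{a'})$. The system is \emph{tight} if $\sum_a p_a=n$, that is, if the blocks are square and the $R_a$ cover~$[n]$. It is \emph{exceptional} if it is tight and has at least two principal blocks.

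By \emph{data} we mean weakly decreasing lists of nonnegative numbers $\gamma=(\gamma_1,\dots,\gamma_n)$ and $s^a=(s^a_1,\dots,s^a_{p_a})$, $a\in[m]$, with $s^a=s^{a'}$. A matrix $Z$ \emph{realizes} the data if it has singular values $\gamma$ and each $Z_a$ has singular values~$s^a$.
\end{definition}

For any matrix $X$, let $\widehat X=\sm{0&X\\X^*&0}$. Then $Z$ realizes the data if and only if $\widehat Z$ and the $\widehat{Z_a}$ have the eigenvalues
\begin{align*}
\widehat\gamma&=(\gamma_1,\dots,\gamma_n,-\gamma_n,\dots,-\gamma_1),\\
\widehat s^{\,a}&=(s^a_1,\dots,s^a_{p_a},0,\dots,0,-s^a_{p_a},\dots,-s^a_1),
\end{align*}
where the second list has length $r_a+r_{a'}$.

To a set $I=\{i_1<\dots<i_r\}$ we attach the partition $\lambda(I)=(i_r-r,\dots,i_1-1)$. Schur functions are denoted by $\sch_\lambda$; they are orthonormal for the scalar product $\langle\ ,\ \rangle$. The Littlewood-Richardson coefficients are $c^{\nu}_{\mu^1\cdots\mu^m}=\langle\sch_\nu,\sch_{\mu^1}\cdots\sch_{\mu^m}\rangle$.

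\begin{definition}
For a given block system, $\LR$ is the set of tuples $(F;K_1,\dots,K_m)$ with $F\subset[2n]$, $K_a\subset[r_a+r_{a'}]$, $|F|=\sum_a|K_a|$, and
\[
c^{\lambda(F)}_{\lambda(K_1)\cdots\lambda(K_m)}>0 .
\]
The subset $\LR^\circ$ consists of the tuples for which this coefficient equals~$1$, and $K_a=K_{a'}\subset[p_a]$ whenever $a\ne a'$.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{th:main}
For a block system that is not exceptional, the following conditions on the data are equivalent:
\begin{itemize}
\item[(a)] They are realized by a complex matrix.
\item[(b)] They are realized by a real symmetric matrix.
\item[(c)] For all $(F;K_1,\dots,K_m)\in\LR$,
\begin{equation}\label{eq:main}
\sum_{a=1}^m\ \sum_{k\in K_a}\widehat s^{\,a}_k\ \le\ \sum_{f\in F}\widehat\gamma_f\,.
\end{equation}
\item[(c$^\circ$)] The inequality \eqref{eq:main} holds for all tuples in $\LR^\circ$.
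\end{itemize}
If at most one block is principal, these conditions are also equivalent to:
\begin{itemize}
\item[(d)] The data are realized by a real symmetric matrix with eigenvalues $\gamma_1,-\gamma_2,\gamma_3,\dots$, whose principal block $Z_a$, if there is one, has eigenvalues $s^a_1,-s^a_2,s^a_3,\dots$.
\end{itemize}
\end{theorem}

Hermitian and complex symmetric matrices lie between the classes in (a) and~(b), so they have the same possibilities. Without principal blocks, the inequalities can be written with no negative terms.

\begin{corollary}\label{cor:pairs}
Suppose that $m=2l$ and $a'=a+l$ for $a\le l$, and let $p=p_1+\dots+p_l$. Then {\rm(a)--(d)} are equivalent to the inequalities
\begin{equation}\label{eq:pairs}
2\sum_{a=1}^l\ \sum_{k\in K_a}s^a_k\ \le\ \sum_{i\in I}\gamma_{2i-1}+\sum_{j\in J}\gamma_{2j}\,,
\end{equation}
for all $I,J\subset[p]$ and $K_a\subset[p_a]$ such that $|I|=|J|=\sum_{a\le l}|K_a|$ and
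$\langle\sch_{\lambda(I)}\sch_{\lambda(J)},\,\sch_{\lambda(K_1)}\cdots\sch_{\lambda(K_l)}\rangle>0$.
\end{corollary}

The nonzero singular values of a skew-symmetric matrix have even multiplicities. As soon as one row is unused, there is no further obstruction.

\begin{theorem}\label{th:skew}
Suppose that the sets $R_a$ do not cover~$[n]$. Suppose also that every nonzero entry has even multiplicity in $\gamma$, and in each $s^a$ with $a=a'$. Then {\rm(a)} and {\rm(c)} are equivalent to the data being realized by a real skew-symmetric matrix.
\end{theorem}

Neither restriction on the block system in Theorem~\ref{th:main} can be relaxed.

\begin{proposition}\label{pr:sharp}
{\rm(i)} Every exceptional system has data that are realized by a complex symmetric matrix but by no Hermitian matrix.

{\rm(ii)} Every system with at least two principal blocks has data that are realized by a real symmetric matrix but by no Hermitian matrix with eigenvalues $\gamma_1,-\gamma_2,\gamma_3,\dots$.
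\end{proposition}

\begin{proof}
Let the first two blocks be principal, and pick $i\in R_1$ and $j\in R_2$.

(i) Choose $z\in\mathbb C$ with $|1+z|=3$ and $|1-z|=2$. Let $P$ be the matrix of an involution of $[n]\setminus\{i,j\}$ that carries each $R_a\setminus\{i,j\}$ onto $R_{a'}\setminus\{i,j\}$. Take the data of $\sm{1&z\\z&1}\oplus4P$, the first summand being in rows and columns $i,j$. Suppose a Hermitian matrix $Z$ realizes them. Since $\gamma=(4,\dots,4,3,2)$, the trace of $Z$ is an odd integer. A nonprincipal block is $4$ times a unitary matrix, and $Z$ has norm~$4$, so the other entries in the rows of that block vanish. Hence $\tr Z$ is the sum of the traces of the principal blocks. These have two eigenvalues $\pm1$ in all, the others being $\pm4$. So $\tr Z$ is even, a contradiction.

(ii) Take the data of $\sm{3&1\\1&3}\oplus0$, so that $\gamma=(4,2,0,\dots,0)$. In a Hermitian realization with nonzero eigenvalues $4$ and $-2$, no principal block has the eigenvalue~$-3$. Thus $Z_1$ and $Z_2$ both have the eigenvalue~$3$. This is impossible, since the two largest eigenvalues of $Z$ have sum at most~$4$.
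\end{proof}

The blocks must also be disjoint.

\begin{theorem}\label{th:overlap}
Let $R=\{1,2,3,4\}$ and $R'=\{1,2,5,6\}$. There is a complex symmetric $6$ by $6$ matrix $Z$ with the following property: if $Z'$ is Hermitian and has the same singular values as $Z$, then $Z'[R,R']$ and $Z[R,R']$ have different lists of singular values.
\end{theorem}

\subsection{Relation to earlier work. Examples}

The case $l=1$, $R_1\cup R_2=[n]$ of Corollary~\ref{cor:pairs} is the main theorem of~\cite{FFLP}. Its proof there rests on a theorem of Li and Poon~\cite{LP} and on domino tableaux; ours uses neither. For a single principal block, Theorem~\ref{th:main} follows from the interlacing theorems of Cauchy and Thompson~\cite{T1}. The exceptional system consisting of the $n$ diagonal entries was treated for complex matrices by Thompson~\cite{T2} and Sing~\cite{Si}, and for complex symmetric matrices, with a different answer, in~\cite{T3}.

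Paradan~\cite{P1} solved Problem~1.15 of~\cite{FFLP}. He described the singular values of a complex matrix and of two complementary blocks by Horn-type inequalities in $\widehat\gamma$ and the~$\widehat s^{\,a}$. His argument uses the theorem of O'Shea and Sjamaar~\cite{OS} and is not limited to two blocks, so we claim no novelty for (a)$\Leftrightarrow$(c). Shorter lists for cones of this kind, indexed by intersection numbers equal to~$1$, are given in~\cite{P2,P3}.

What is new in Theorem~\ref{th:main} is the passage to (b) and~(d). The real symmetric matrices with singular values $\gamma$ form up to $2^n$ conjugacy classes, and there are further choices of signs in each principal block. Convexity theorems apply to one choice at a time. Theorem~\ref{th:main} says that the resulting cones together cover the cone for complex matrices, and that one of them is the whole cone when at most one block is principal.

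Minimizing the norm of a moment map is the method of Kirwan~\cite{K} and Ness~\cite{N}; a real version is developed in~\cite{P3}. Detecting Littlewood-Richardson coefficients on tangent spaces follows Belkale~\cite{B}. Section~\ref{sec:schubert} gives the form of these known ideas that we need.

\begin{example}
Let $n=3$, and prescribe $|z_{12}|=|z_{21}|=s$ and $|z_{33}|=t$. In~(d), the upper left $2$ by $2$ submatrix can have any eigenvalues $x\in[\gamma_3,\gamma_1]$ and $y\in[-\gamma_2,\gamma_3]$ with $x+y=\gamma_1-\gamma_2+\gamma_3-t$, and we need $x-y\ge2s$. This gives
\[
t\le\gamma_1,\qquad 2s+t\le\gamma_1+\gamma_2+\gamma_3,\qquad 2s-t\le\gamma_1+\gamma_2-\gamma_3 .
\]
In agreement with the theorem, these are equivalent to the Thompson-Sing conditions for a complex matrix with diagonal $(s,s,t)$. The last inequality bounds $t$ from below, which never happens in Corollary~\ref{cor:pairs}.
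\end{example}

\begin{example}
Let $n=3$ and $\gamma=(4,2,0)$, and prescribe $|z_{11}|=|z_{22}|=t$. Complex matrices give $0\le t\le3$. Real symmetric matrices give $1\le t\le3$ if their nonzero eigenvalues have the same sign, and $0\le t\le2$ otherwise. So the signs in (b) must in general depend on the~$s^a$.
\end{example}

\subsection{A counting inequality for partitions}

Fix $w\ge1$. For a partition $\nu$ with at most $w$ parts, padded with zeros, let
\[
N_b(\nu)=\#\{(i,j)\in[w]^2\mid\nu_i+\nu_j>b\}.
\]

\begin{lemma}\label{lem:count}
If $\nu,\mu^1,\dots,\mu^m$ have at most $w$ parts and $c^\nu_{\mu^1\cdots\mu^m}>0$, then for all real $b_1,\dots,b_m$,
\[
N_{b_1+\dots+b_m}(\nu)\le N_{b_1}(\mu^1)+\dots+N_{b_m}(\mu^m).
\]
\end{lemma}

\begin{proof}
Positivity of the coefficient implies that there are Hermitian $w$ by $w$ matrices $A_a$ with eigenvalues $\mu^a$ whose sum has eigenvalues~$\nu$. For $m=2$ this is in \cite[Theorems 1 and~11]{F2}, and the general case follows by induction. Now $N_{b_a}(\mu^a)$ is the number of positive eigenvalues of $A_a\otimes1+1\otimes A_a-b_a$. The number of positive eigenvalues of a Hermitian matrix is subadditive.
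\end{proof}

\subsection{Reduction of the main results to two propositions}

\begin{proposition}\label{pr:necessary}
For every block system, {\rm(a)} implies {\rm(c)}.
\end{proposition}

Call the data \emph{regular} if $\gamma$, and each $s^a$ with $a=a'$, consists of distinct positive numbers.

\begin{proposition}\label{pr:key}
Suppose that one of the following holds:
\begin{itemize}
\item[(1)] the system is not tight, and {\rm(b)} fails;
\item[(2)] at most one block is principal, the data are regular, and {\rm(d)} fails;
\item[(3)] the hypotheses of Theorem~\ref{th:skew} hold, and no real skew-symmetric matrix realizes the data.
\end{itemize}
Then \eqref{eq:main} fails for some tuple in $\LR$. In cases {\rm(1)} and {\rm(2)} it fails for a tuple in~$\LR^\circ$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:skew}]
Theorem~\ref{th:skew} is immediate from the two propositions. So are the implications (d)$\Rightarrow$(b)$\Rightarrow$(a)$\Rightarrow$(c)$\Rightarrow$(c$^\circ$), and (c$^\circ$)$\Rightarrow$(b) for systems that are not tight. It remains to prove (c$^\circ$)$\Rightarrow$(d) when at most one block is principal. Add to the given data $\varepsilon>0$ times the data of $\diag(1,2,\dots,n)$. The result is regular, and it satisfies (c$^\circ$) by linearity. It therefore satisfies~(d). Let $\varepsilon\to0$ and take a limit point of the realizing matrices.
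\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Let $K_a=K_{a'}\subset[p_a]$, and put $r=\sum_{a\le l}|K_a|$, $g=\prod_{a\le l}\sch_{\lambda(K_a)}$, and $g^{(2)}=g(x_1^2,x_2^2,\dots)$. For a set $F$ of $2r$ positive integers, let $I=\{i\mid 2i-1\in F\}$ and $J=\{j\mid2j\in F\}$. Littlewood's formula for $2$-quotients \cite[I.5, Example~24]{M} states that
\[
\langle\sch_{\lambda(F)},g^{(2)}\rangle=
\begin{cases}\pm\langle\sch_{\lambda(I)}\sch_{\lambda(J)},g\rangle&\text{if }|I|=|J|,\\0&\text{otherwise.}\end{cases}
\]
The functions $\frac12(g^2\pm g^{(2)})$ are the characters of a symmetric and an exterior square. Hence $\langle\sch_{\lambda(F)},g^2\rangle$ is at least $|\langle\sch_{\lambda(F)},g^{(2)}\rangle|$, and has the same parity.

By the first fact, each inequality \eqref{eq:pairs} occurs in~(c). By the second, each tuple in $\LR^\circ$ has $|I|=|J|$ and $\langle\sch_{\lambda(I)}\sch_{\lambda(J)},g\rangle>0$. The parts of $\lambda(I)$ and $\lambda(J)$ are then at most $\sum_{a\le l}(p_a-|K_a|)=p-r$, so $I,J\subset[p]$. Thus each inequality in (c$^\circ$) is one of~\eqref{eq:pairs}.
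\end{proof}

\subsection{Plan of the remaining sections}
Proposition~\ref{pr:necessary} is proved in Section~\ref{sec:schubert}, along with a criterion for a tuple to lie in~$\LR$. Proposition~\ref{pr:key} is proved in Section~\ref{sec:key}. Section~\ref{sec:overlap}, which is independent of both, proves Theorem~\ref{th:overlap}.

\section{Schubert varieties and their tangent spaces}\label{sec:schubert}

Let $V=V_0\oplus V_1\oplus\dots\oplus V_m$ be an orthogonal decomposition of a finite-dimensional real or complex inner product space, with projections~$P_a$. Put
\[
\Pi(X)=P_1XP_1+\dots+P_mXP_m\,;
\]
note that $V_0$ is left out. A subspace $T$ is \emph{graded} if it is the sum of the spaces $T_a=T\cap V_a$, $0\le a\le m$. Maps between subspaces are extended by zero on the orthogonal complement. We give $\End(V)$ the inner product $\tr A^*B$, for which $\ad_H=[H,\cdot\,]$ is self-adjoint when $H$ is. We write $\tr_LX$ for the trace of the compression of $X$ to~$L$.

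In this section, $H$ and $Y=\Pi(Y)$ are self-adjoint operators on $V$, and
\[
D=Y-\Pi(H).
\]

\subsection{Necessity of the inequalities}\label{sec:necessity}
Let $V$ be complex. Choose an orthonormal eigenbasis $(e_j)$ for $H$, with eigenvalues $h_1\ge h_2\ge\cdots$. For $a\ge1$, choose one, $(e^a_j)$, for $Y$ on $V_a$, with eigenvalues $y^a_1\ge y^a_2\ge\cdots$. Given index sets $F=\{f_1<\dots<f_w\}$ and $K_a=\{k^a_1<\dots<k^a_{w_a}\}$ with $\sum w_a=w$, define Schubert varieties
\begin{align*}
\Omega&=\{L\in\Gr(w,V)\mid\dim(L\cap\langle e_j:j\ge f_i\rangle)\ge w+1-i\text{ for all }i\},\\
\Omega_a&=\{L\in\Gr(w_a,V_a)\mid\dim(L\cap\langle e^a_j:j\le k^a_i\rangle)\ge i\text{ for all }i\}.
\end{align*}
Let $\Omega'\subset\Gr(w,V)$ be the image of $\prod\Omega_a$ under the direct sum embedding.

By standard Schubert calculus~\cite{F1}, $\Omega$ has codimension $|\lambda(F)|$, and its class is $\sch_{\lambda(F)}$ evaluated on the Chern roots of the dual tautological bundle. The variety $\Omega_a$ has dimension $|\lambda(K_a)|$, and the integral of $\sch_\mu$ over it is $1$ for $\mu=\lambda(K_a)$ and $0$ otherwise. The tautological bundle pulls back to the direct sum of the tautological bundles, and
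\[
\sch_\nu(x^1,\dots,x^m)=\sum c^\nu_{\mu^1\cdots\mu^m}\,\sch_{\mu^1}(x^1)\cdots\sch_{\mu^m}(x^m).
\]
So, when the dimensions are complementary,
\begin{equation}\label{eq:number}
[\Omega]\cdot[\Omega']=c^{\lambda(F)}_{\lambda(K_1)\cdots\lambda(K_m)}\,.
\end{equation}

A space $L\in\Omega$ has an orthonormal basis whose $i$th vector lies in $\langle e_j:j\ge f_i\rangle$, so $\tr_LH\le\sum_{f\in F}h_f$. In the same way, $L\in\Omega'$ gives $\tr_LY\ge\sum_a\sum_{k\in K_a}y^a_k$; it also gives $\tr_L\Pi(H)=\tr_LH$. Hence
\begin{equation}\label{eq:trace}
\sum_a\sum_{k\in K_a}y^a_k-\sum_{f\in F}h_f\ \le\ \tr_LD\qquad\text{for all }L\in\Omega\cap\Omega'.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:necessary}]
Let $Z$ realize the data. Take $V=\mathbb C^n\oplus\mathbb C^n$ and $V_a=\mathbb C^{R_a}\oplus\mathbb C^{R_{a'}}$, and let $V_0$ be the orthogonal complement of these. Put $H=\widehat Z$ and $Y=\Pi(H)$. Then $Y$ acts on $V_a$ as $\widehat{Z_a}$, and $D=0$. For a tuple in $\LR$, the set $\Omega\cap\Omega'$ is nonempty by~\eqref{eq:number}, and \eqref{eq:trace} becomes~\eqref{eq:main}.
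\end{proof}

\subsection{A transversality criterion}\label{sec:criterion}
Now assume that $D$ commutes with $H$ and $Y$, and that its largest eigenvalue $\delta$ is positive. Let $W$ be the corresponding eigenspace. It is graded and invariant under $H$ and~$Y$, and $W_0=0$. Let $x_1\le\dots\le x_w$ be the eigenvalues of $H$ on $W$, and $x^a_1\le\dots\le x^a_{w_a}$ those of $Y$ on~$W_a$.

Let $T\subset W^\perp$ be graded and invariant under $H$ and $Y$, hence under~$D$. On $\Hom(W,T)$ we have $\ad_D\phi=(D-\delta)\phi$. Thus $\ad_D$ is negative definite there, and it commutes with $\ad_H$ and~$\ad_Y$. We define:
\begin{itemize}
\item $\cE(T)$, the sum of the eigenspaces of $\ad_Y$ on $\bigoplus_{a\ge1}\Hom(W_a,T_a)$ with eigenvalues $\ge0$;
\item $\cN(T)$, the sum of the eigenspaces of $\ad_H$ on $\Hom(W,T)$ with eigenvalues $>0$;
\item $\Theta_T\colon\cE(T)\to\cN(T)$, the orthogonal projection;
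\item the partition $\nu(T)$, whose $i$th part is the number of eigenvalues $>x_i$ of $H$ on~$T$;
\item the partition $\mu^a(T)$, whose $i$th part is the number of eigenvalues $\ge x^a_i$ of $Y$ on~$T_a$.
\end{itemize}

\begin{lemma}\label{lem:criterion}
The map $\Theta_T$ is injective. If it is bijective, then $c^{\nu(T)}_{\mu^1(T)\cdots\mu^m(T)}=1$.
\end{lemma}

\begin{proof}
If $\phi\in\cE(T)$ and $\Theta_T\phi=0$, then $\langle\phi,\ad_H\phi\rangle\le0\le\langle\phi,\ad_Y\phi\rangle$. Since $\phi=\Pi(\phi)$, we may replace $H$ by $\Pi(H)$ here. Thus $\langle\phi,\ad_D\phi\rangle\ge0$, which forces $\phi=0$.

For the second assertion, replace $V$ by $W\oplus T$, complexified if necessary. Choose the eigenbases of Section~\ref{sec:necessity} to consist of vectors from $W$ and from~$T$. Among vectors with the same eigenvalue, put those of $W$ first in the case of $H$, and last in the case of~$Y$. Let $F$ and $K_a$ be the positions of the vectors from $W$ and~$W_a$. Then $\lambda(F)=\nu(T)$ and $\lambda(K_a)=\mu^a(T)$.

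The point $W$ lies in the open cells of $\Omega$ and~$\Omega'$. Within $\Hom(W,T)$, the tangent space to $\Omega$ at $W$ is spanned by the maps $e_f\mapsto e_j$ with $f\in F$, $j\notin F$, $j>f$. It is therefore the orthogonal complement of~$\cN(T)$. The tangent space to $\Omega'$ is spanned by the maps $e^a_k\mapsto e^a_j$ with $k\in K_a$, $j\notin K_a$, $j<k$, so it is~$\cE(T)$. If $\Theta_T$ is bijective, the two varieties thus have complementary dimensions and are transversal at~$W$.

The left side of \eqref{eq:trace} equals $\tr_WD=w\delta$. The only $w$-dimensional space $L$ with $\tr_LD\ge w\delta$ is~$W$. Hence $\Omega\cap\Omega'=\{W\}$, and \eqref{eq:number} finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{pr:key}}\label{sec:key}

\subsection{A closest pair}
Put $\eta=1$ in cases (1) and (2), and $\eta=-1$ in case~(3). Let $V=\mathbb R^n\oplus\mathbb R^n$ and $V_a=\mathbb R^{R_a}\oplus\mathbb R^{R_{a'}}$, and let $V_0$ be the orthogonal complement of $V_1\oplus\dots\oplus V_m$. The orthogonal operators
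\[
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad S=\begin{bmatrix}0&1\\\eta&0\end{bmatrix}
\]
anticommute. They satisfy $JV_a=V_a$ and $SV_a=V_{a'}$, so conjugation by either one commutes with~$\Pi$. A symmetric operator on $V$ anticommutes with $J$ and commutes with $S$ exactly when it equals $\widehat Z$ for a real matrix with $Z^*=\eta Z$.

Let $\cP$ be the set of pairs $(H,Y)$ of such operators for which $H$ has eigenvalues~$\widehat\gamma$, $Y=\Pi(Y)$, and $Y$ has eigenvalues $\widehat s^{\,a}$ on each~$V_a$. In case~(2), writing $H=\widehat Z$ and $Y=\widehat{Z'}$, we require in addition that $Z$ and the principal block of $Z'$ have the eigenvalues listed in~(d). The set $\cP$ is compact and nonempty; in case (3) this uses the assumption on multiplicities.

Choose $(H,Y)\in\cP$ minimizing the norm of $D=Y-\Pi(H)$. By hypothesis, $D\ne0$.

Let $A$ and $B=\Pi(B)$ be skew-symmetric and commute with $J$ and~$S$. Then
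\begin{equation}\label{eq:curve}
(e^{tA}He^{-tA},\ e^{tB}Ye^{-tB})\in\cP\qquad(t\in\mathbb R).
\end{equation}
(The extra condition in case (2) is preserved, since it concerns eigenvalues on the fixed space of~$S$.) The derivative of $\|D\|^2$ along this curve at $t=0$ is $2\tr(B[Y,D])-2\tr(A[H,D])$. Taking $(A,B)=([H,D],0)$ and $(0,[Y,D])$, we find that $D$ commutes with $H$ and~$Y$.

Since $D$ anticommutes with $J$, its largest eigenvalue $\delta$ is positive. So Section~\ref{sec:criterion} applies, and we use its notation. The eigenspace of $D$ for $-\delta$ is $JW$. Write
\[
V=W\oplus JW\oplus U
\]
as an orthogonal sum. All three summands are graded and invariant under $H$, $Y$, and~$S$; moreover $JU=U$ and $V_0\subset U$. Our goal is to show that $\Theta_{W^\perp}=\Theta_U\oplus\Theta_{JW}$ is bijective.

\subsection{The second variation}
Let $T$ be $U$ or $JW$. Conjugation by $S$ is an orthogonal involution $\sigma$ of $\Hom(W,T)$. It preserves $\cE(T)$ and $\cN(T)$ and commutes with~$\Theta_T$. It therefore preserves
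\[
\cC(T)=\cN(T)\cap\cE(T)^\perp,
\]
which is the orthogonal complement in $\cN(T)$ of the image of~$\Theta_T$.

\begin{lemma}\label{lem:second}
If $\psi\in\cC(T)$ commutes with $S$, then the operator $X=\psi+\psi^*-J(\psi+\psi^*)J$ is zero.
\end{lemma}

\begin{proof}
The operators $Q_H=\ad_D\ad_H$ and $Q_Y=\ad_D\ad_Y$ on $\End(V)$ are self-adjoint. They commute with transposition and with conjugation by $J$ and~$S$, and $Q_Y$ commutes with~$\Pi$. By the negative (or positive) space of a self-adjoint operator we mean the sum of its eigenspaces with negative (or positive) eigenvalues.

The map $\psi$ lies in the positive space of~$\ad_H$. Being orthogonal to $\cE(T)$, the map $\Pi(\psi)$ lies in the negative space of~$\ad_Y$. Since $\ad_D$ is negative definite on $\Hom(W,T)$, it follows that $\psi$ is in the negative space of $Q_H$, and $\Pi(\psi)$ is in the positive space of~$Q_Y$. The same is then true of $X$ and~$\Pi(X)$. Inverting $Q_H$ and $Q_Y$ on these spaces, put
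\[
A=[D,Q_H^{-1}X],\qquad B=[D,Q_Y^{-1}\Pi(X)].
\]
Like $D$, the operator $X$ is symmetric, anticommutes with $J$, and commutes with~$S$. Hence $A$ and $B$ may be used in~\eqref{eq:curve}. They lie in the negative space of $Q_H$ and the positive space of $Q_Y$, respectively, and $[H,A]=X$, $[Y,B]=\Pi(X)$. Along the curve \eqref{eq:curve} the linear terms in $D$ therefore cancel:
\[
D(t)=D+\tfrac{t^2}2\bigl([B,[B,Y]]-\Pi([A,[A,H]])\bigr)+O(t^3).
\]
We have $\Pi(D)=D$ and $\langle D,[A,[A,H]]\rangle=-\langle[D,A],[H,A]\rangle=-\langle A,Q_HA\rangle$, with a similar identity for~$B$. Thus
\[
\|D(t)\|^2=\|D\|^2+t^2\bigl(\langle A,Q_HA\rangle-\langle B,Q_YB\rangle\bigr)+O(t^3).
\]
If $X\ne0$, then $A\ne0$ and the coefficient of $t^2$ is negative, contrary to minimality.
\end{proof}

The next lemma is where the freedom to choose signs is used.

\begin{lemma}\label{lem:U}
The map $\Theta_U$ is a bijection between the $\sigma$-fixed subspaces. In cases {\rm(1)} and {\rm(3)}, it is bijective.
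\end{lemma}

\begin{proof}
If $\psi\in\cC(U)$ commutes with $S$, then the operator $X$ of Lemma~\ref{lem:second} agrees with $\psi$ on~$W$, so $\psi=0$. Together with injectivity, this proves the first statement.

In cases (1) and (3), let $\Sigma$ be the orthogonal involution equal to $J$ on $W\oplus JW$ and to the identity on~$U$. It preserves every~$V_a$. Conjugation by $\Sigma$ changes the signs of $H$ and $Y$ on $W\oplus JW$ and leaves them unchanged on~$U$. Hence $(\Sigma H\Sigma,\Sigma Y\Sigma)$ belongs to $\cP$, and it is another minimizing pair. For this pair, $W$ is replaced by $JW$, the space $U$ is the same, and $\cC(U)$ is replaced by $\Sigma\,\cC(U)\,\Sigma$. If $\psi\in\cC(U)$ anticommutes with $S$, then $\Sigma\psi\Sigma=\psi J$ commutes with~$S$. It vanishes by the first paragraph, applied to the new pair. So $\cC(U)=0$.
\end{proof}

\begin{lemma}\label{lem:JW}
In cases {\rm(1)} and {\rm(2)}, the map $\Theta_{JW}$ is a bijection between the $\sigma$-fixed subspaces, and $x^a_i>0$ whenever $a\ne a'$.
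\end{lemma}

\begin{proof}
Write the elements of $\Hom(W,JW)$ as $\psi=J\phi$ with $\phi\in\End(W)$. Then
\begin{equation}\label{eq:anti}
\ad_H\psi=-J(H\phi+\phi H),\qquad\ad_Y\psi=-J(Y\phi+\phi Y),
\end{equation}
and $\psi$ is fixed by $\sigma$ if and only if $\phi$ anticommutes with~$S$. The involution $\phi\mapsto\phi^*$ commutes with $\sigma$ and preserves $\cE(JW)$ and $\cN(JW)$. It splits their $\sigma$-fixed subspaces as $\cE^+\oplus\cE^-$ and $\cN^+\oplus\cN^-$, according to $\phi^*=\pm\phi$, and $\Theta_{JW}$ embeds $\cE^\pm$ in~$\cN^\pm$.

If $\psi\in\cN^-$ is orthogonal to $\cE^-$, then $\psi\in\cC(JW)$. The operator $X=2(J\phi-\phi J)$ of Lemma~\ref{lem:second} agrees with $2\psi$ on $W$, so $\psi=0$. Therefore $\dim\cE^-=\dim\cN^-$.

For $\phi$ anticommuting with $S$ we have $(S\phi)^*=-S\phi^*$, because $S^*=S$. So $\phi\mapsto S\phi$ interchanges $\cN^+$ and~$\cN^-$. It also interchanges the summands of $\cE^+$ and $\cE^-$ that come from any principal block. For a pair $a\ne a'$, an element of $\End(W_a)\oplus\End(W_{a'})$ anticommuting with $S$ is determined by its first component, which is arbitrary. By~\eqref{eq:anti}, it gives an element of $\cE(JW)$ exactly when that component, written in an eigenbasis of~$Y$, is supported on the positions $(i,j)$ with $x^a_i+x^a_j\le0$. This pair thus contributes $\#\{i\mid x^a_i\le0\}$ to $\dim\cE^+-\dim\cE^-$. But
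\[
\dim\cE^+\le\dim\cN^+=\dim\cN^-=\dim\cE^- .
\]
So all these contributions vanish, and equality holds throughout.
\end{proof}

\subsection{Bijectivity in cases (1) and (3)}
Put $\nu=\nu(U)$ and $\mu^a=\mu^a(U)$. By Lemmas~\ref{lem:U} and~\ref{lem:criterion}, we have $c^\nu_{\mu^1\cdots\mu^m}>0$. By~\eqref{eq:anti}, which holds for either value of~$\eta$,
\begin{align*}
\dim\cN(JW)&=\#\{(i,j)\mid x_i+x_j<0\},\\
\dim\cE(JW)&=\textstyle\sum_a\#\{(i,j)\mid x^a_i+x^a_j\le0\}.
\end{align*}
The eigenvalues of $H$ on $U$, and those of $Y$ on $U_a$, are symmetric about~$0$, since $J$ preserves these spaces.

If $x_i+x_j<0$, then each eigenvalue $z$ of $H$ on $U$ satisfies $z>x_i$ or $-z>x_j$, so $\nu_i+\nu_j\ge\dim U$. Hence
\begin{equation}\label{eq:N-bound}
\dim\cN(JW)\le N_b(\nu)\qquad\text{for every }b<\dim U.
\end{equation}

Let $b_a=\dim U_a$. No part of $\mu^a$ exceeds~$b_a$. So if $\mu^a_i+\mu^a_j>b_a$, then $i,j\le w_a$, and some eigenvalue $z$ of $Y$ on $U_a$ satisfies both $z\ge x^a_i$ and $-z\ge x^a_j$. Hence
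\begin{equation}\label{eq:E-bound}
N_{b_a}(\mu^a)\le\#\{(i,j)\mid x^a_i+x^a_j\le0\}.
\end{equation}

If $V_0\ne0$, then $b_1+\dots+b_m<\dim U$. If $V_0=0$, we are in case~(1), and $r_a\ne r_{a'}$ for some~$a$ because the system is not tight. Then $Y$ is singular on~$V_a$. By Lemma~\ref{lem:JW} it is positive definite on $W_a$, hence negative definite on $JW_a$, so it is singular on~$U_a$. The parts of $\mu^a$ count only positive eigenvalues, and are therefore at most $\frac12(\dim U_a-1)$. For this $a$ we take $b_a=\dim U_a-1$ instead; the left side of \eqref{eq:E-bound} is then zero.

In either situation, $b=\sum b_a<\dim U$ and \eqref{eq:E-bound} holds for all~$a$. Lemma~\ref{lem:count} and \eqref{eq:N-bound} give
\[
\dim\cN(JW)\le N_b(\nu)\le\sum_aN_{b_a}(\mu^a)\le\dim\cE(JW).
\]
The injective map $\Theta_{JW}$ is thus bijective, and so is~$\Theta_{W^\perp}$.

\subsection{Bijectivity in case (2)}
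By Lemmas~\ref{lem:U} and~\ref{lem:JW}, the $\sigma$-fixed subspaces of $\cE(W^\perp)$ and $\cN(W^\perp)$ have the same dimension. It is enough to show that $\sigma$ has the same trace on $\cE(W^\perp)$ and $\cN(W^\perp)$.

If $Zz=\lambda z$, then $(z,\pm z)$ is an eigenvector of $H=\widehat Z$ with eigenvalue $\pm\lambda$, and of $S$ with eigenvalue~$\pm1$. By regularity, $H$ has simple spectrum. Since the signs in (d) alternate, $S$ acts on the $j$th eigenvector of $H$ by $\epsilon_j=(-1)^{j-1}$, for all $j\in[2n]$. Let $F$ index the eigenvectors lying in $W$, and let $\tau=\tr_WS=\sum_{f\in F}\epsilon_f$. Using $\sum_{j<f}\epsilon_j=\frac12(1-\epsilon_f)$, we find that the trace of $\sigma$ on $\cN(W^\perp)$ is
\[
\sum_{f\in F}\sum_{j<f}\epsilon_j\epsilon_f-\sum_{\substack{j,f\in F\\j<f}}\epsilon_j\epsilon_f
=\frac{\tau-w}2-\frac{\tau^2-w}2=\frac{\tau-\tau^2}2\,.
\]

The summands of $W$ and of $\cE(W^\perp)$ with $a\ne a'$ are interchanged in pairs, so they contribute nothing to the traces of $S$ and~$\sigma$. If there is no principal block, both traces of $\sigma$ are therefore zero. If the $a$th block is principal, then $\tr_{W_a}S=\tau$. The computation above, applied to $Y$ on~$V_a$, shows that $\sigma$ has trace $\frac12(\tau-\tau^2)$ on $\cE(W^\perp)$ as well.

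\subsection{The violated inequality}
In all three cases $\Theta_{W^\perp}$ is bijective. Take the sets $F$ and $K_a$ from the proof of Lemma~\ref{lem:criterion}, with $T=W^\perp$. They form a tuple in $\LR$ with coefficient~$1$, and
\[
\sum_a\sum_{k\in K_a}\widehat s^{\,a}_k-\sum_{f\in F}\widehat\gamma_f=\tr_WD=w\delta>0 .
\]
Since $S$ commutes with $Y$ and maps $W_a\subset V_a$ onto $W_{a'}\subset V_{a'}$, we have $K_a=K_{a'}$. In cases (1) and (2), Lemma~\ref{lem:JW} shows that for $a\ne a'$ the set $K_a$ indexes only positive entries of~$\widehat s^{\,a}$. Thus $K_a\subset[p_a]$, and the tuple lies in~$\LR^\circ$.
\qed

\section{Overlapping blocks}\label{sec:overlap}

We prove Theorem~\ref{th:overlap} by perturbing a direct sum. The notation of Sections~\ref{sec:schubert} and~\ref{sec:key} is no longer in force.

\subsection{A family of $4$ by $4$ matrices}
Let $L>4$ be a number to be fixed later, and let $C=\diag(L+1,L-1)$. For a $2$ by $2$ matrix $N$, put
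\[
H_N=\begin{bmatrix}C&N\\N^*&C\end{bmatrix},\qquad\Delta=|\det N|^2 .
\]
Call $N$ \emph{admissible} if $H_N$ has the eigenvalues $L\pm2$ and $L\pm4$. The admissible matrices form a compact set that does not depend on~$L$.

If $N$ is admissible and Hermitian, then the two matrices $\diag(1,-1)\pm N$ together have the eigenvalues $\pm2,\pm4$. The sum of their determinants is $2\det N-2$, and it must be $16$, $-16$, or~$-20$. So $\Delta\in\{49,81\}$. On the other hand, the symmetric matrix
\[
N_1=\frac3{\sqrt2}\begin{bmatrix}1&1\\1&\zeta\end{bmatrix},\qquad|\zeta|=1,\quad\operatorname{Re}\zeta=-\tfrac59,
\]
has $\Delta=63$. It is admissible, as $H_{N_1}-L$ has characteristic polynomial $(x^2-1)^2-18x^2+63=(x^2-4)(x^2-16)$.

Put $g_1=L+\sqrt{17}$ and $g_2=L-\sqrt2$. For admissible $N$ and $j=1,2$, let
\[
\alpha_j=2(g_j-H_N)^{-1}-(g_j-H_0)^{-1},\qquad\beta_j=(g_j-H_N)^{-1}-(g_j-H_0)^{-1}.
\]

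\begin{lemma}\label{lem:kappa}
There are positive, continuous, strictly concave functions $\kappa_1,\kappa_2$ on $[49,81]$, the first strictly decreasing and the second strictly increasing, with the following property. If $N$ is admissible and $49\le\Delta\le81$, then $\alpha_j$ is positive definite, and the maximum of $u^*\beta_ju/u^*\alpha_ju$ over $u\ne0$ is~$\kappa_j(\Delta)$.
\end{lemma}

\begin{proof}
The matrix $g_j-H_0$ is definite, of sign $e=1$ for $j=1$ and $e=-1$ for $j=2$. Hence $\alpha_j$ and $\beta_j$ are simultaneously congruent to diagonal matrices with entries $e\frac{1+\rho}{1-\rho}$ and $e\frac{\rho}{1-\rho}$, where $\rho$ runs over the roots of
\[
\det\bigl(\rho(g_j-H_0)-(H_N-H_0)\bigr).
\]
This is an even quartic with constant term~$\Delta$. For $j=1,2$ respectively, its leading coefficient is $256$ or~$1$, and its value at $\rho=1$ is $13$ or~$28$. So $z=\rho^2$ satisfies
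\[
\Delta=256z-\frac{13z}{1-z}\quad(j=1),\qquad\qquad\Delta=z+\frac{28z}{z-1}\quad(j=2).
\]
The first right-hand side equals $115$ at $z=\frac12$, and the second equals $40$ at $z=5$. It follows that for $49\le\Delta\le81$, the first equation has two roots in $(0,1)$ and the second has two in $(1,\infty)$. Thus $\alpha_j$ is positive definite, and the maximum in question is the largest value of $\rho/(1+\rho)$.

For $j=1$, this is $\sqrt z/(1+\sqrt z)$, with $z$ the larger root. The right-hand side of the equation is strictly concave on $(0,1)$, so this root is a strictly decreasing, strictly concave function of~$\Delta$. The same is then true of~$\kappa_1$. For $j=2$, substituting $\rho=\kappa/(1-\kappa)$ shows that $\kappa_2$ is the larger solution $\kappa>1$ of
\[
\Delta=\frac{\kappa^2}{(\kappa-1)^2}+\frac{28\kappa^2}{2\kappa-1}\,.
\]
The right-hand side is strictly convex for $\kappa>1$, so $\kappa_2$ is strictly increasing and strictly concave.
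\end{proof}

We can therefore fix $\theta_1,\theta_2>0$ such that $\Phi=\theta_1\kappa_1+\theta_2\kappa_2$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(49)=\Phi(81)<\Phi(63).
\end{equation}

\subsection{Second-order expansions}
Given a complex $6$ by $6$ matrix $Z$, interchange columns $3,4$ with columns $5,6$, and write the result as
\[
M=\begin{bmatrix}G&(U-V)^*\\U+V&H\end{bmatrix}.
\]
Here $G$ is $2$ by $2$, and $U$ and $V$ have columns $u_1,u_2$ and $v_1,v_2$. Let $\gamma_i$ be the $i$th singular value of~$M$. Let $t_i$ be the sum of the $i$th singular values of $M[R,R]=Z[R,R']$ and $M[R',R']=Z[R',R]$. Put
\[
A_1=2\gamma_1-t_1,\qquad A_2=2\gamma_4-t_4,\qquad B=t_2+t_3-\gamma_2-\gamma_3-\gamma_5-\gamma_6 .
\]
When $Z$ is Hermitian or symmetric, these numbers are determined by the singular values of $Z$ and $Z[R,R']$.

For admissible $N$, the matrix $M_N=\diag(g_1,g_2)\oplus H_N$ has singular values
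\[
g_1>L+4>L+2>g_2>L-2>L-4,
\]
and both of its submatrices have singular values $g_1>L+1>L-1>g_2$. So $A_1$, $A_2$, and $B$ are smooth near~$M_N$. They are even functions of $(U,V)$. For $M$ near $M_N$ with $U=V=0$, we have $A_1=A_2=0$. The value $B_0(G,H)$ of $B$ at such a point is at most~$0$, since deleting the off-diagonal blocks of $H$ does not increase its trace norm.

The matrix $\widehat M$ is unitarily similar to a block matrix with diagonal blocks $\pm\frac12(M+M^*)$ and off-diagonal blocks $\pm\frac12(M-M^*)$. Apply the second-order perturbation formula for simple eigenvalues, with $G=\diag(g_1,g_2)$ and $H=H_N$ held fixed. To second order in $(U,V)$, the singular value $g_j$ of $M$ changes by
\[
u_j^*(g_j-H_N)^{-1}u_j+v_j^*(g_j+H_N)^{-1}v_j,
\]
and the sum of the other four changes by
\[
\sum_j\bigl(-u_j^*(g_j-H_N)^{-1}u_j+v_j^*(g_j+H_N)^{-1}v_j\bigr).
\]
The same formulas with $H_0$ in place of $H_N$ give the combined changes for the two submatrices. By Taylor's theorem and continuity of second derivatives, as $M\to M_N$ we get
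\begin{equation}\label{eq:expand}
\begin{aligned}
A_j&=u_j^*\alpha_ju_j+v_j^*\alpha'_jv_j+o(\|U\|^2+\|V\|^2),\\
B&=B_0(G,H)+\sum_j(u_j^*\beta_ju_j+v_j^*\beta'_jv_j)+o(\|U\|^2+\|V\|^2),
\end{aligned}
\end{equation}
where
\[
\alpha'_j=2(g_j+H_N)^{-1}-(g_j+H_0)^{-1},\qquad\beta'_j=(g_j+H_0)^{-1}-(g_j+H_N)^{-1}.
\]
Uniformly in admissible $N$, we have $\alpha'_j=\frac1{2L}+O(L^{-2})$ and $\beta'_j=O(L^{-2})$. Fix $L$ so large that $\alpha_j'$ is positive definite and $\beta'_j\le(\min\kappa_j)\,\alpha'_j$. For $49\le\Delta\le81$, Lemma~\ref{lem:kappa} and \eqref{eq:expand} then give
\begin{equation}\label{eq:upper}
B\le\kappa_1(\Delta)A_1+\kappa_2(\Delta)A_2+o(A_1+A_2)\qquad\text{as }M\to M_N .
\end{equation}

\subsection{Proof of Theorem~\ref{th:overlap}}
Take $N=N_1$. Since $N_1$ is symmetric, the conjugate-linear involution $(x,y)\mapsto(\bar y,\bar x)$ of $\mathbb C^2\oplus\mathbb C^2$ commutes with $H_{N_1}$ and~$H_0$. It therefore fixes a nonzero vector $u_j=(x_j,\bar x_j)$ in the kernel of $\beta_j-\kappa_j(63)\alpha_j$. Scale $u_j$ by a real number so that $u_j^*\alpha_ju_j=\theta_j$, and let $X$ have columns $x_1,x_2$. The matrix
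\[
Z_\varepsilon=\begin{bmatrix}\diag(g_1,g_2)&\varepsilon X^{\mathsf T}&\varepsilon X^*\\\varepsilon X&N_1&C\\\varepsilon\overline X&C&\overline{N_1}\end{bmatrix}
\]
is complex symmetric. It has $V=0$ and $B_0=0$, so by \eqref{eq:expand},
\begin{equation}\label{eq:values}
A_j=\theta_j\varepsilon^2+o(\varepsilon^2),\qquad B=\Phi(63)\,\varepsilon^2+o(\varepsilon^2).
\end{equation}
We claim that $Z_\varepsilon$ has the required property for all small $\varepsilon>0$.

If not, there are Hermitian matrices $Z'_\varepsilon$ matching both lists of singular values, for a sequence $\varepsilon\to0$. They also satisfy~\eqref{eq:values}. We may assume that they converge, to $Z'$ say.

For $i=1$ and $i=4$, the matrices $Z'$ and $Z'[R,R']$ have the same $i$th singular value~$\gamma_i$. The span of the first $i$ eigenvectors of the compression of $\widehat{Z'}$ to $\mathbb C^R\oplus\mathbb C^{R'}$ meets the span of the last $13-i$ eigenvectors of $\widehat{Z'}$ in a nonzero vector. Its Rayleigh quotient is both at least and at most~$\gamma_i$, so it is an eigenvector of $\widehat{Z'}$ for the simple eigenvalue~$\gamma_i$. It thus has the form $(z,\pm z)$ with $z$ an eigenvector of~$Z'$, and $z$ is supported on $R\cap R'=\{1,2\}$. Hence $Z'$ is the direct sum of a $2$ by $2$ and a $4$ by $4$ matrix.

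Conjugate the whole sequence by a fixed unitary matrix with three $2$ by $2$ diagonal blocks, and change the signs of the first two rows as needed. This does not affect $A_1$, $A_2$, or $B$, and it brings the limit to the form
\[
\diag(g_1,g_2)\oplus\begin{bmatrix}P&C\\C&Q\end{bmatrix},\qquad P=P^*.
\]
The corresponding matrix $H=\sm{C&P\\Q&C}$ has trace $4L$, which is the sum of its singular values $L\pm2$, $L\pm4$. So it is positive definite. Therefore $H=H_P$, where $P$ is admissible and Hermitian, and $\Delta\in\{49,81\}$. Now \eqref{eq:upper} and \eqref{eq:values} give $\Phi(63)\le\Phi(\Delta)$, contradicting~\eqref{eq:Phi}.
\qed

\end{document}
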